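\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\begin{document}

\title{On symplectic torus quotients and parallelepipeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herbig, Herden and Seaton proved that the Hilbert series of the symplectic quotient of a unitary torus representation is \emph{symplectic}: its Laurent coefficients at $t=1$ satisfy a certain infinite system of linear equations. We give a short, elementary and self-contained proof, with no hypothesis on the weights. Polar coordinates turn the Hilbert series into a sum over a lattice. The span of this lattice is tiled by parallelepipeds, and the theorem comes down to the fact that a parallelepiped is symmetric about its centre.
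\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sec:Intro}

Suppose that a compact Lie group $G$ with Lie algebra $\mathfrak g$ acts unitarily on a finite-dimensional hermitian vector space $V$. The action has the quadratic moment map
\[
    J\colon V\to\mathfrak g^*,\qquad
    J(v)(\xi)=\frac{\sqrt{-1}}{2}\langle v,\xi.v\rangle .
\]
Put $Z:=J^{-1}(0)$. The orbit space $M_0:=Z/G$, a semialgebraic set, is the \emph{symplectic quotient} of $V$; see \cite{SjamaarLerman}. Its algebra of regular functions $\R[M_0]$ consists of the $G$-invariant real polynomials on $V$, taken modulo those that vanish on $Z$. Because $Z$ is a cone, this algebra is graded by degree, and it has a Hilbert series
\[
    \Hilb_{\R[M_0]}(t):=\sum_{i\ge0}\dim_\R(\R[M_0]_i)\,t^i .
\]
Herbig and Seaton \cite{HerbigSeaton} found a pattern in the Laurent expansions of these series at $t=1$, which they described as follows.

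\begin{definition}
\label{def:Symplectic}
A power series $\sum_{i\ge0}\gamma_i\,x^i\in\C[\![x]\!]$ is \emph{symplectic} if
\begin{equation}
\tag{$\operatorname S_m$}\label{Sm}
    \sum_{k=0}^{m-1}(-1)^k\binom{m-1}{k}\gamma_{m+k}=0
\end{equation}
for all $m\ge1$. A meromorphic function $\psi(t)$ is \emph{symplectic at $t=1$ of order $d$} if $x^d\psi(1-x)$ is holomorphic at $x=0$ and its Taylor series there is symplectic.
\end{definition}

\begin{conjecture}[\cite{HerbigSeaton}]
\label{conj:Main}
For every unitary representation of a compact Lie group $G$, the series $\Hilb_{\R[M_0]}(t)$ is symplectic at $t=1$ of order $\dim_\R M_0$.
\end{conjecture}

The purpose of this note is to simplify the proof of the main result of Herbig, Herden and Seaton.

\begin{theorem}[{\cite[Theorem 1.3]{HHS}}]
\label{thm:Torus}
Conjecture \ref{conj:Main} is true for every unitary representation of a torus.
\end{theorem}

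The proof in \cite{HHS} starts from Molien's integral for the invariant ring. It passes to $\R[M_0]$ by means of earlier results, according to which, after a reduction, the components of $J$ form a regular sequence and generate the vanishing ideal of $Z$. It then obtains a functional equation under $t\mapsto t^{-1}$ from the poles of an iterated contour integral, and deduces \eqref{Sm} from a structure theory of symplectic power series. One can trade the contour argument for Stanley's reciprocity theorem \cite{Stanley}, but the other steps remain. A second proof follows from the stronger result of Herbig, Schwarz and Seaton \cite[Theorem 1.3]{HSS} that the complexification of $M_0$ has symplectic singularities and is graded Gorenstein.

We use none of these results. Instead, we read off the Hilbert series from the invariant monomials. For $p\in\R^n$, write $\|p\|:=|p_1|+\dots+|p_n|$.

\begin{proposition}
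\label{prop:LatticeSum}
If $G$ is a torus, then there is a subgroup $L$ of some $\Z^n$, of rank $r$ say, such that $\dim_\R M_0=2r$ and
\begin{equation}
\label{eq:LatticeSum}
    \Hilb_{\R[M_0]}(t)=\frac{1}{(1-t^2)^r}\sum_{p\in L}t^{\|p\|}.
\end{equation}
\end{proposition}

The right-hand side is the abelian case of the monopole formula of Cremonesi, Hanany and Zaffaroni \cite{CHZ}, and the counterpart of \eqref{eq:LatticeSum} for complex hypertoric varieties is known; see \cite[Section 4]{BFN}. Hanany and Sperling \cite{HananySperling} evaluate such sums by triangulating a fan. All that we need to know about the sum is contained in the next statement.

\begin{proposition}
\label{prop:Palindrome}
For each subgroup $L\subset\Z^n$ of rank $r$ there are an integer $N\ge1$ and a polynomial $Q(t)$ such that
\[
    \sum_{p\in L}t^{\|p\|}=\frac{Q(t)}{(1-t^N)^r}
    \qquad\text{and}\qquad
    t^{rN}Q(t^{-1})=Q(t).
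\]
\end{proposition}

This is a known form of Ehrhart--Macdonald reciprocity; see Stapledon \cite{Stapledon} and Bajo and Beck \cite{BajoBeck}. We prove it directly by weighting lattice points with solid angles, so that no inclusion--exclusion over faces and no Euler characteristic is needed. That device is due to Macdonald \cite{Macdonald}, and it is combined with tilings by parallelepipeds in \cite{BeckRobinsSam}. Thus the two propositions are not claimed as new. Our contribution is the observation that each has a short direct proof in the present setting, and that Theorem \ref{thm:Torus} then follows by computing one residue.

Sections \ref{sec:LatticeSum} and \ref{sec:Palindrome} contain the proofs of the propositions, and Section \ref{sec:Torus} contains the proof of the theorem. Two examples are worked out in Section \ref{sec:Calculations}. Throughout, $\N=\{0,1,2,\dots\}$, and $\T^n$ is the product of $n$ unit circles.


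\section{Proof of Proposition \ref{prop:LatticeSum}}
\label{sec:LatticeSum}

Let $G=\T^\ell$. Choose unitary coordinates $z_1,\dots,z_n$ in which the action is diagonal, and let $A\in\Z^{\ell\times n}$ be the matrix whose columns are the weights. With $w:=(|z_1|^2,\dots,|z_n|^2)$, the moment map is a nonzero constant multiple of $Aw$. Hence $Z=\{z: Aw=0\}$.

As in \cite{HerbigSeaton2}, we first discard every coordinate that vanishes identically on $Z$. This changes neither $M_0$ nor $\R[M_0]$, because setting these coordinates to zero in an invariant polynomial preserves its invariance and its values on $Z$. If no coordinate is left, then $M_0$ is a point and we take $L=0$. Otherwise, let $n$ and $A$ refer to the remaining coordinates, and put
\[
    K:=\ker A\subset\R^n,\qquad r:=\dim K,\qquad
    L:=K\cap\Z^n,\qquad C:=K\cap\R_{>0}^n .
\]
Since $A$ has integer entries, $L$ has rank $r$. For each $j$ some point of $Z$ has $w_j>0$, and the sum of the corresponding $n$ vectors $w$ is a point $c\in C$. So $C$ is a nonempty open subset of $K$.

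Let $Z^\circ\subset Z$ be the open subset on which no coordinate vanishes. The polar coordinates $z_j=\sqrt{w_j}\,\zeta_j$ identify it with $C\times\T^n$. It is dense in $Z$, as one sees by replacing $w$ with $w+\varepsilon c$ and keeping $\zeta$ fixed. The group $G$ acts only on the factor $\T^n$, through translations by a subtorus of dimension $\operatorname{rank}A=n-r$. Therefore the dense open subset $Z^\circ/G$ of $M_0$ is a manifold of dimension $r+r$, and $\dim_\R M_0=2r$.

To compute the Hilbert series we may use complex coefficients. Each monomial $z^\alpha\bar z^\beta$ is an eigenvector of $G$, and it is invariant exactly when $\alpha-\beta\in L$. Collecting the factors $z_j\bar z_j=w_j$, we see that the invariant polynomials are the finite sums
\[
    f=\sum_{p\in L}f_p(w)\,u_p,\qquad
    u_p:=\prod_{p_j>0}z_j^{\,p_j}\prod_{p_j<0}\bar z_j^{\,-p_j},
\]
with uniquely determined polynomials $f_p$. In polar coordinates,
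\[
    f=\sum_{p\in L}\Big(f_p(w)\prod_{j=1}^n w_j^{|p_j|/2}\Big)\,\zeta^p .
\]
The characters $\zeta^p$ of $\T^n$ are linearly independent. So $f$ vanishes on $Z^\circ$, or equivalently on $Z$, if and only if every $f_p$ vanishes on $C$, or equivalently on $K$. It follows that, as graded vector spaces,
\[
    \R[M_0]\otimes_\R\C\;\cong\;\bigoplus_{p\in L}\C[K]\,u_p ,
\]
where $\C[K]$ is the algebra of complex-valued polynomial functions of $w\in K$. This is a polynomial ring in $r$ variables of degree $2$, while $u_p$ has degree $\|p\|$. Equation \eqref{eq:LatticeSum} follows.\qed


\section{Proof of Proposition \ref{prop:Palindrome}}
\label{sec:Palindrome}

For $r=0$ take $N=1$ and $Q=1$. Assume $r\ge1$, and let $K\subset\R^n$ be the real span of $L$. By a \emph{tiling} we mean a locally finite covering by closed polyhedra of full dimension whose interiors are disjoint.

The polytope $\{x\in K:\|x\|\le1\}$ has rational vertices, so we can choose an integer $N\ge1$ such that the vertices of $B:=\{x\in K:\|x\|\le N\}$ lie in $L$. Tile each facet of $B$ by simplices spanned by its vertices. (Any polytope has such a tiling, by induction on the dimension: fix a vertex, tile the facets that do not contain it, and form the pyramids with that vertex as apex.)

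Let $\sigma$ be one of these simplices. Its vertices $v_1,\dots,v_r\in L$ form a basis of $K$, since $0$ is interior to $B$. The norm equals $N$ on $\sigma$, so by homogeneity
\begin{equation}
\label{eq:Linear}
    \|\lambda_1v_1+\dots+\lambda_rv_r\|=N(\lambda_1+\dots+\lambda_r)
    \qquad\text{for }\lambda_1,\dots,\lambda_r\ge0 .
\end{equation}
The cone over $\sigma$ is tiled by the translates $\Pi_\sigma+\sum_ik_iv_i$, $k\in\N^r$, of the parallelepiped
\[
    \Pi_\sigma:=\{\lambda_1v_1+\dots+\lambda_rv_r: 0\le\lambda_i\le1\}.
\]
The cones over the finitely many $\sigma$ tile $K$, and hence so do all these translates together.

For a tile $P$ and a point $p\in K$, let $\omega_P(p)$ be the \emph{solid angle} of $P$ at $p$: the fraction, by volume, of a sufficiently small Euclidean ball in $K$ about $p$ that lies in $P$. The tiles divide up such a ball, so $\sum_P\omega_P(p)=1$ for every $p$. Define the polynomials
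\[
    Q_\sigma(t):=\sum_{p\in L\cap\Pi_\sigma}\omega_{\Pi_\sigma}(p)\,t^{\|p\|},
    \qquad
    Q(t):=\sum_\sigma Q_\sigma(t).
\]
Translation by $\sum_ik_iv_i$ preserves $L$ and solid angles, and by \eqref{eq:Linear} it raises the norm of each point of $\Pi_\sigma$ by $N\sum_ik_i$. Consequently
\[
    \sum_{p\in L}t^{\|p\|}
    =\sum_P\sum_{p\in L\cap P}\omega_P(p)\,t^{\|p\|}
    =\sum_\sigma\sum_{k\in\N^r}t^{N(k_1+\dots+k_r)}Q_\sigma(t)
    =\frac{Q(t)}{(1-t^N)^r}.
\]

Finally, the point reflection $p\mapsto v_1+\dots+v_r-p$ maps both $L$ and $\Pi_\sigma$ onto themselves. It is a Euclidean isometry, so it preserves $\omega_{\Pi_\sigma}$. On $\Pi_\sigma$ it replaces each $\lambda_i$ by $1-\lambda_i$, and hence $\|p\|$ by $rN-\|p\|$. Thus
\begin{equation}
\label{eq:Termwise}
    t^{rN}Q_\sigma(t^{-1})=Q_\sigma(t),
\end{equation}
and summing over $\sigma$ finishes the proof.\qed


\section{Proof of Theorem \ref{thm:Torus}}
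\label{sec:Torus}

By Propositions \ref{prop:LatticeSum} and \ref{prop:Palindrome}, we have $\dim_\R M_0=2r$ and
\[
    F(t):=(1-t)^{2r}\,\Hilb_{\R[M_0]}(t)
    =\frac{Q(t)}{(1+t)^r\,(1+t+\dots+t^{N-1})^r}.
\]
The denominator does not vanish at $t=1$, so there is a Taylor expansion $F(1-x)=\sum_{i\ge0}\gamma_i\,x^i$. We have to show that it satisfies \eqref{Sm} for each $m\ge1$.

The substitution $t\mapsto t^{-1}$ multiplies both numerator and denominator by $t^{-rN}$, so it leaves $F$ unchanged. It also leaves $t/(1-t)^2$ unchanged, and it reverses the sign of $dt/t$. It therefore reverses the sign of the form
\[
    \eta:=F(t)\left(\frac{t}{(1-t)^2}\right)^{m}\frac{dt}{t}.
\]
But $t\mapsto t^{-1}$ is a holomorphic change of coordinate fixing $t=1$, so it preserves the residue at that point. Hence the residue of $\eta$ at $t=1$ is zero. In the coordinate $x=1-t$,
\begin{align*}
    \eta&=(-1)^m\,F(1-x)\,\frac{(x-1)^{m-1}}{x^{2m}}\,dx\\
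    &=(-1)^m\Big(\sum_{i\ge0}\gamma_i\,x^i\Big)
      \sum_{k=0}^{m-1}(-1)^k\binom{m-1}{k}\frac{dx}{x^{m+k+1}},
\end{align*}
so this residue is $(-1)^m$ times the left-hand side of \eqref{Sm}. The theorem is proved.\qed

\begin{remark}
By \eqref{eq:Termwise}, the argument applies separately to the contribution of each simplex $\sigma$. So the Hilbert series is symplectic term by term. For finite groups, the same was observed for the terms of Molien's formula in \cite[Section 6.1]{HHS}, following a suggestion of Iyengar.
\end{remark}

\begin{remark}
The link between \eqref{Sm} and the substitution $t\mapsto t^{-1}$, that is, $x\mapsto x/(x-1)$, was discovered in \cite{HHS}; for generalizations see \cite{HHSLaurent,Alekseyev}. Although we did not need them, the characterizations of symplectic series in \cite[Proposition 1.4 and Theorem 1.6]{HHS} follow from the same residue.

Indeed, formal residues are also invariant under changes of coordinate, so every formal power series invariant under $x\mapsto x/(x-1)$ is symplectic. Every power series in $y:=x^2/(1-x)$ is invariant. As $y$ has order $2$, any $\varphi\in\C[\![x]\!]$ can be written as $\rho(y)+x\tau(y)$ with power series $\rho$ and $\tau$. If $\varphi$ is symplectic, then so is $x\tau(y)$. This forces $\tau=0$, because a series of odd order $2m-1$ violates \eqref{Sm}. Hence being symplectic, being invariant and being a power series in $y$ are equivalent. If $\varphi$ is rational, the relation $x^2+yx-y=0$ gives a decomposition of the same form with $\rho$ and $\tau$ rational, and invariance again forces $\tau=0$.
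\end{remark}


\section{Sample Calculations}
\label{sec:Calculations}

\subsection{A quotient by the circle}

Let $A=(1,1,-1)$. Then $r=2$, and for $N=2$ the polytope $B$ is the regular hexagon with vertices $\pm(1,0,1)$, $\pm(0,1,1)$, $\pm(1,-1,0)$. Each of the six $\Pi_\sigma$ is a rhombus with angle $\pi/3$ at the origin, and its only lattice points are its corners. Thus $Q_\sigma(t)=\frac16+\frac23t^2+\frac16t^4$, and
\[
    \Hilb_{\R[M_0]}(t)=\frac{1+4t^2+t^4}{(1-t^2)^4},
\]
in agreement with \cite[Section 6.2]{HHS}.

\subsection{A quotient by $\T^2$ with vanishing coordinates}

Let
\[
    A=\begin{pmatrix}1&-1&0&0\\0&0&1&1\end{pmatrix}.
\]
The coordinates $z_3$ and $z_4$ vanish on $Z$ and are discarded. This leaves $L=\Z\,(1,1)$ and $r=1$, although the original matrix has a two-dimensional kernel. For $N=2$ the parallelepipeds are two segments, each with $Q_\sigma(t)=\frac12+\frac12t^2$. Hence $\Hilb_{\R[M_0]}(t)=(1+t^2)/(1-t^2)^2$, and
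\[
    F(1-x)=\frac12+\frac18x^2+\frac18x^3+\frac3{32}x^4+\frac1{16}x^5+\cdots .
\]
Here one can see the first three constraints: $\gamma_1=0$, $\gamma_2-\gamma_3=0$ and $\gamma_3-2\gamma_4+\gamma_5=0$.


\end{document}
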